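\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A topological criterion without reducibility]{Absolutely continuous spectrum and Aubry duality for quasiperiodic Jacobi operators: a topological criterion without reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the winding number $w$ of the hopping determines what Aubry duality does to the absolutely continuous spectrum of a quasiperiodic Jacobi operator. That spectrum becomes singular if $w=0$, and is reproduced exactly $|w|$ times otherwise. This holds for every irrational frequency and all coefficients in $W^{1,p}$, $p>1$, with no reducibility assumption. It fails for $p=1$.
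\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be irrational and write $\theta_n=\theta+n\alpha$. We consider the Jacobi operators
\begin{equation}
(H_c(\theta)u)_n=c(\theta_n)u_{n+1}+\overline{c(\theta_{n-1})}u_{n-1}+v(\theta_n)u_n
\end{equation}
on $\ell^2(\Z)$, where $v:\T\to\R$ and $c:\T\to\C\setminus\{0\}$ are continuous. Their Aubry duals act on $L^2(\T)$ by
\begin{equation}
(\tilde H_c(x)f)(\theta)=e^{2\pi ix}c(\theta)f(\theta+\alpha)+e^{-2\pi ix}\overline{c(\theta-\alpha)}f(\theta-\alpha)+v(\theta)f(\theta).
\end{equation}
In the Fourier basis, $\tilde H_c(x)$ is a long-range quasiperiodic operator with phase $x$. The argument of $c$ can be gauged away from $H_c$, but not from its dual \cite{mz}.

Duality turns almost sure point spectrum into absolutely continuous spectrum \cite{gjls}. In the opposite direction, Jitomirskaya and Kachkovskiy \cite{jk} showed for $c\equiv1$ that full measure $L^2$-reducibility gives dual point spectrum. The extended Harper's model shows that other hoppings can behave differently \cite{ajm}. Han and Jitomirskaya \cite{hj} identified the winding number $w(c)$ as the reason. Let $\beta(\alpha)=\limsup q_n^{-1}\ln q_{n+1}$, where $q_n$ are the continued fraction denominators of $\alpha$. Their assumptions are:
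\begin{enumerate}
\item $c,v$ are analytic, and $c$ obeys a reflection symmetry;
\item $c$ is analytic and nonzero on $|\Im\theta|\le h/2\pi$ for some $h>\beta(\alpha)$;
\item the normalized transfer matrix cocycle is $L^2$-conjugate to the constant rotation by its rotation number, for a.e.\ energy with respect to the density of states.
\end{enumerate}
They conclude that, for a.e.\ $x$, the dual is pure point if $w(c)=0$ and purely absolutely continuous if $w(c)\ne0$. Later work on long-range duals, such as \cite{gy,wxz,lwyz}, gives finer information for various classes of analytic coefficients.

Both alternatives in \cite{hj} are derived from localization for an auxiliary dual operator, and this is where (2) and (3) enter. We show that a topological criterion holds without (1), (2) or (3), and that the dual detects the value of $|w(c)|$. For a Borel set $S\subset\R$, let $H|_S$ be the restriction of $H$ to its spectral subspace for $S$.

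\begin{thm}\label{main}
Let $\alpha$ be any irrational number, and let $c,v\in W^{1,p}(\T)$ for some $p>1$, with $c$ nowhere zero. Let $S$ be a Borel set such that $H_c(\theta)|_S$ is purely absolutely continuous for a.e.\ $\theta$. Then for a.e.\ $x$ and $\theta$:
\begin{itemize}
\item if $w(c)=0$, then $\tilde H_c(x)|_S$ is purely singular;
\item if $w(c)\ne0$, then $\tilde H_c(x)|_S$ is purely absolutely continuous, and is unitarily equivalent to the direct sum of $|w(c)|$ copies of $H_c(\theta)|_S$.
\end{itemize}
\end{thm}

\begin{rem}
The assumptions of \cite{hj} imply ours with $S=\R$; see \cite[Section 3.1]{hj}. The converse fails even for analytic coefficients. If $\beta(\alpha)=\infty$, the subcritical almost Mathieu operator is almost surely purely absolutely continuous \cite{ad}. Yet $L^2$-reducibility to a constant rotation would give its dual an eigenvalue, which is impossible \cite{as}.
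\end{rem}

The second alternative extends to several frequencies.

\begin{thm}\label{multi}
Let $d\ge2$ and let $\alpha$ define a minimal translation of $\T^d$. Let $c,v$ be continuous on $\T^d$, with $c$ nowhere zero. Suppose that their derivatives in the first coordinate lie in $L^p$, $p>1$, and that $c$ has nonzero winding number in that coordinate. If $S$ is as in Theorem \ref{main}, then for a.e.\ $x$ and $\theta$, $\tilde H_c(x)|_S$ is unitarily equivalent to the direct sum of infinitely many copies of $H_c(\theta)|_S$.
\end{thm}

When reducibility does hold, the singular alternative can be resolved exactly. A unimodular function is \emph{cohomologous to the constant} $e^{2\pi ix_0}$ if it equals $e^{2\pi ix_0}z(\theta)/z(\theta+\alpha)$ a.e., with $z$ measurable and unimodular. Let $\mathcal N$ be the integrated density of states and $\rho=(1-\mathcal N)/2$ the rotation number.

\begin{thm}\label{pp}
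In Theorem \ref{main}, let $w(c)=0$. Assume also that for $d\mathcal N$-a.e.\ $E\in S$ the cocycle \eqref{A} is measurably conjugate to the constant rotation by $2\pi\rho(E)$. Then for a.e.\ $x$:
\begin{itemize}
\item if $c/|c|$ is cohomologous to a constant, $\tilde H_c(x)|_S$ is pure point;
\item otherwise, $\tilde H_c(x)|_S$ is purely singular continuous.
\end{itemize}
\end{thm}

Under (2) and $w(c)=0$, the cohomological equation for $\arg c$ has an analytic solution. So Theorems \ref{main} and \ref{pp} contain the criterion of \cite{hj}. Two examples show that $p=1$ cannot be allowed in Theorem \ref{main}, and that ``singular'' cannot be replaced by ``pure point''. In both, $v=0$ and $|c|=1$, so $H_c(\theta)$ is unitarily equivalent to the free Laplacian and (3) holds.

\begin{thm}\label{examples}
Let $v=0$.
\begin{itemize}
\item For every irrational $\alpha$ and integer $w\ne0$ there is a unimodular $c\in W^{1,1}(\T)$ with $w(c)=w$ such that $\tilde H_c(x)$ is purely singular continuous for all $x$.
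\item If $0<h<\beta(\alpha)$, there is a unimodular $c$ with $w(c)=0$, analytic and nonzero on $|\Im\theta|\le h/2\pi$, such that $\tilde H_c(x)$ is purely singular continuous for a.e.\ $x$.
\end{itemize}
\end{thm}

As in \cite{hj}, our positive results concern almost every $x$. We make no claim about the remaining phases.

Theorems \ref{main} and \ref{multi} are proved in Section \ref{mainsec}. Kotani theory reduces them to the spectral analysis of a weighted shift at each energy. Shifts with \emph{regular} weights of nonzero degree are known to have Lebesgue spectrum \cite{ilr,iw,frt,ti}, and bounds on their multiplicity were given by Guenais \cite{gu}. These results do not apply here, because our weights are only measurable. We first show that Kotani's $L^2$ conjugacy has finite moments of all orders for a.e.\ energy. This lets us use the regularity of the original cocycle in place of that of the weight. We then move the phase into the complex plane, where nonzero winding makes the cocycle contract. Nearly holomorphic extensions were used in this way for monotonic cocycles by Avila and Krikorian \cite{ak}. Stokes' formula and a square function estimate then exclude singular spectrum. The multiplicity comes from dimension counts of the kind introduced by Guarneri \cite{gua}. Theorems \ref{pp} and \ref{examples} are proved in Sections \ref{ppsec} and \ref{scsec}.

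\section{Preliminaries}

In this section and the next we work on $\T^d$, $d\ge1$. A prime denotes the derivative in the first coordinate $\theta^{(1)}$. For real $t$, $\theta+t$ denotes a shift of that coordinate. We fix $1<r<\min(p,2)$. Matrix norms are operator norms, and inner products are antilinear in the first argument.

\subsection{Winding number and cocycles}
Put $a=|c|$ and $\omega=c/|c|$. The winding number is
\[
w=w(c)=\frac1{2\pi i}\int_{\T^d}\frac{\omega'}{\omega}\,d\theta .
\]
For a scalar or matrix cocycle $A$, write $A_n(\theta)=A(\theta_{n-1})\cdots A(\theta)$ and $A_{-n}(\theta)=A_n(\theta_{-n})^{-1}$. The gauge transformation $u_n\mapsto\omega_n(\theta)u_n$ conjugates $H_c(\theta)$ to $H_a(\theta)$. Hence
\begin{equation}\label{gauge}
\langle\delta_0,F(H_c(\theta))\delta_k\rangle=\omega_k(\theta)\langle\delta_0,F(H_a(\theta))\delta_k\rangle .
\end{equation}
For a solution of $H_a(\theta)u=Eu$, the vectors $(u_n,a(\theta_{n-1})u_{n-1})^T$ are propagated by the $SL(2,\R)$ cocycle
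\begin{equation}\label{A}
A=\frac1a\begin{pmatrix}E-v&-1\\a^2&0\end{pmatrix}.
\end{equation}
A continuous positive diagonal matrix conjugates $A$ to the normalized cocycle of \cite{hj}. Let $Z$ be the set of real $E$ at which the Lyapunov exponent of $A$ vanishes.

\subsection{Kotani theory}
For $\Im z>0$, let $u^\pm(z,\theta)$ be the solutions of $H_a(\theta)u=zu$ that are square summable at $\pm\infty$, with $u_0^\pm=1$. Put $G_\theta(z)=\langle\delta_0,(H_a(\theta)-z)^{-1}\delta_0\rangle$.

\begin{thm}[\cite{ko,mi}; see {\cite[Chapter 5]{te}}]
For a.e.\ $\theta$, the absolutely continuous part of $H_a(\theta)$ is carried by $Z$. For a.e.\ $E\in Z$, the limits $u^\pm(E+i0,\theta)$ exist, are not real, and are complex conjugates of each other.
\end{thm}

Write $u=u^+(E+i0,\theta)$. The formula for the Green function in terms of $u^\pm$ gives
\[
G_\theta(E+i0)=i\gamma(\theta),\qquad \gamma=-\frac1{2a\Im u_1}>0 .
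\]
It also shows that the absolutely continuous part of $H_a(\theta)$ has multiplicity two on $Z$, and that
\begin{equation}\label{density}
\text{the spectral measure of $(\delta_0,\delta_k)$ has density }\pi^{-1}\gamma\Re u_k\text{ on }Z .
\end{equation}
In particular $\int_Z\gamma\,dE\le\pi$. Let $\nu=u_1/|u_1|$; this function is a.e.\ non-real. Since $u_{n+k}(\theta)=u_n(\theta)u_k(\theta_n)$ and the Wronskian of $u$ and $\bar u$ is constant,
\begin{equation}\label{uk}
u_k(\theta)=\nu_k(\theta)\sqrt{\gamma(\theta_k)/\gamma(\theta)} .
\end{equation}
Define
\[
b=\sqrt\gamma\begin{pmatrix}1\\a(\theta_{-1})u_{-1}\end{pmatrix},\qquad B=(b,\bar b),\qquad
D=\omega\begin{pmatrix}\nu&0\\0&\bar\nu\end{pmatrix},\qquad \cA=\omega A .
\]
Then $A(\theta)b(\theta)=\nu(\theta)b(\theta+\alpha)$ and $\det B=-i$. Consequently
\begin{equation}\label{conj}
\cA(\theta)=B(\theta+\alpha)D(\theta)B(\theta)^{-1},
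\end{equation}
and $|B^{\pm1}(\theta)|^2\le C(\gamma(\theta)+\gamma(\theta_{-1}))$. The dependence on $E$ is suppressed throughout.

\subsection{Weighted shifts and Aubry duality}
Let $\cH=L^2(\T^d,\C^2)$, with elements written as row vectors. Define the unitary operator
\[
(Vf)(\theta)=f(\theta+\alpha)D(\theta).
\]
By \eqref{conj},
\begin{equation}\label{Vn}
V^n(fB)(\theta)=f(\theta_n)\cA_n(\theta)B(\theta).
\end{equation}
The vectors $fB$, with $f$ a trigonometric polynomial, are dense in $\cH$.

Let $U_l$ be multiplication by $e_l=e^{2\pi il\cdot\theta}$, and let $U=U_{(1,0,\dots,0)}$. Then
\begin{equation}\label{comm}
V^nU_l=e^{2\pi in\,l\cdot\alpha}U_lV^n .
\end{equation}
So each $U_l$ preserves the absolutely continuous subspace of $V$. Moreover, the multiplicity function of that part is invariant under an irrational rotation, and hence is a constant $M\in\{0,1,\dots,\infty\}$ (compare \cite{he}). Thus the absolutely continuous subspace has an orthonormal basis $\{V^nh_i\}$, where $n\in\Z$ and $i$ takes $M$ values.

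\begin{lemma}\label{duality}
Let $S$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $V$ is purely singular for a.e.\ $E\in S\cap Z$, then so is $\tilde H_c(x)|_S$ for a.e.\ $x$.
\item Suppose $V$ is purely absolutely continuous, with the same multiplicity $M$, for a.e.\ $E\in S\cap Z$. Then for a.e.\ $x$, $\tilde H_c(x)|_S$ is unitarily equivalent to $M$ copies of multiplication by $E$ on $L^2(S\cap Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $H_c(\theta)$ maps the sequence $e^{2\pi inx}f(\theta_n)$ to $e^{2\pi inx}(\tilde H_c(x)f)(\theta_n)$. Hence for every polynomial $F$,
\[
(F(\tilde H_c(x))f)(\theta)=\sum_ke^{2\pi ikx}\langle\delta_0,F(H_c(\theta))\delta_k\rangle f(\theta_k).
\]
Let $\mu_x^{lm}$ be the spectral measure of $\tilde H_c(x)$ for the pair $(e_l,e_m)$. Compactly supported measures are determined by their moments, so for every Borel set $X$,
\begin{equation}\label{moments}
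\int e^{-2\pi ikx}\mu_x^{lm}(X)\,dx=\int\overline{e_l(\theta)}\,e_m(\theta_k)\langle\delta_0,1_X(H_c(\theta))\delta_k\rangle\,d\theta .
\end{equation}
Put $\iota f=\sqrt\gamma f\cdot(1,1)\in\cH$. For $X\subset S$, by \eqref{gauge}, \eqref{density} and \eqref{uk}, the right side of \eqref{moments} is $\frac1{2\pi}\int_{X\cap Z}\langle\iota e_l,V^k\iota e_m\rangle\,dE$. Therefore
\begin{equation}\label{joint}
\mu_x^{lm}(dE)\,dx=\frac1{2\pi}1_Z(E)\,\sigma_E^{lm}(dx)\,dE\quad\text{on }S\times\T,
\end{equation}
where $\sigma_E^{lm}$ is the spectral measure of $V^{-1}$ for $(\iota e_l,\iota e_m)$.

In case (1), the measure \eqref{joint} is singular with respect to $dE\,dx$. So almost all of its $x$-sections are singular.

In case (2) it is absolutely continuous. Then so is $\mu_x^{lm}|_S$ for a.e.\ $x$, and the two matrices of densities, indexed by $l,m$, agree for a.e.\ $(E,x)$ up to the factor $1_Z/2\pi$. For a generating family of vectors, the rank of this matrix is the spectral multiplicity. The $e_l$ form a basis of $L^2(\T^d)$. The $\iota e_l$ span $\{f\cdot(1,1):f\in L^2\}$, which $V$ maps onto $\{f\cdot(\nu,\bar\nu):f\in L^2\}$. Since $\nu\ne\bar\nu$ a.e., these two spaces have dense sum. So both families are generating, and (2) follows.
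\end{proof}

\subsection{Maximal and square functions}\label{harm}
We use the following facts from \cite[Chapter I]{st}, in the first coordinate. The uncentered Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^p$, $p>1$. For a finite measure $\sigma$ on $\T$, the open set $\{\mathcal M\sigma>T\}$ has measure at most $C\|\sigma\|/T$ and carries the singular part of $\sigma$. If $\psi\in C_c^\infty(\R)$ has mean zero and $\psi_y=y^{-1}\psi(\cdot/y)$, then the area function
\[
\Big(\iint_{|t|<2y,\ y<1}|\psi_y*F(\theta+t)|^2\,\frac{dt\,dy}{y^2}\Big)^{1/2}
\]
is in $L^p$ whenever $F\in L^p$ and $1<p<\infty$.

\section{Proof of Theorems \ref{main} and \ref{multi}}\label{mainsec}

\subsection{Preparation}
We begin by improving the integrability of $B$.

\begin{lemma}\label{allmoments}
For a.e.\ $E\in Z$, we have $B^{\pm1}\in L^q(\T^d)$ for every $q<\infty$.
\end{lemma}

\begin{proof}
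Fix an integer $q$. It suffices to show that $\gamma\in L^q$ for a.e.\ $E\in Z$. The function $F_\theta=-iG_\theta$ has positive real part in the upper half-plane. For a.e.\ $\theta$, its boundary values are positive a.e.\ on $Z$. Thus $|\arg F_\theta|\le\frac\pi2P$, where $P$ is the Poisson integral of $1_{\R\setminus Z}$. Note that $P$ does not depend on $\theta$.

At a.e.\ point of $Z$, $P$ tends to zero nontangentially. So, up to a null set, $Z$ is a countable union of compact sets $K$ with the following property. For some $\delta>\operatorname{diam}K$, we have $P\le1/q$ on the cones
\[
\{z:\ |\Re z-E|\le\Im z,\ 0<\Im z\le2\delta\},\qquad E\in K.
\]
On these cones $\Re F_\theta^q\ge0$.

The set $\Omega=\{z:\dist(\Re z,K)<\Im z<\delta\}$ is a Jordan domain whose boundary is rectifiable and contains $K$. Let $\varpi$ be its harmonic measure at a point $z_0\in\Omega$. By the theorem of F.\ and M.\ Riesz, $\varpi$ is equivalent to Lebesgue measure on $K$. For $0<y<\delta$, the harmonic function $\Re F_\theta(\cdot+iy)^q$ is continuous and nonnegative on $\overline\Omega$. Hence
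\[
\int_K\Re F_\theta(E+iy)^q\,d\varpi(E)\le|F_\theta(z_0+iy)|^q\le(\Im z_0)^{-q}.
\]
Let $y\to0$, apply Fatou's lemma, and integrate in $\theta$. This gives $\int_K\int\gamma^q\,d\theta\,d\varpi<\infty$.
\end{proof}

By \eqref{conj}, the $\cA_n$ are then bounded in every $L^q$, uniformly in $n$. Also $Y=B^{-1}\cA^{-1}\cA'B\in L^r$. Put
\begin{equation}\label{Lambda}
\Lambda_n=\frac1nB^{-1}\cA_n^{-1}\cA_n'B=\frac1n\sum_{j<n}D_j(\theta)^{-1}Y(\theta_j)D_j(\theta).
\end{equation}

\begin{lemma}\label{speed}
For a.e.\ $E\in S\cap Z$, we have $\Lambda_n\to2\pi iw\,I$ in $L^r$.
\end{lemma}

\begin{proof}
By the mean ergodic theorem for isometries of $L^r$, $\Lambda_n$ has a limit $\Lambda$. As $D$ is diagonal, $\Lambda_{jj}=\int Y_{jj}$. Since $\det B=-i$,
\[
(B^{-1}A^{-1}A'B)_{11}=i\det(A'b,A\bar b)=-i\gamma\,(v'+2a'\Re u_1),
\]
and the other diagonal entry is the negative of this one.

The functional $X\mapsto\int\langle\delta_0,X(\theta)\delta_0\rangle\,d\theta$ is a trace on covariant families of banded matrices. It vanishes on $(H_a^{j+1})'$, and therefore on $H_a'H_a^j$. That is,
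\[
\int\big(v'\langle\delta_0,H_a^j\delta_0\rangle+2a'\langle\delta_0,H_a^j\delta_1\rangle\big)\,d\theta=0,\qquad j\ge0 .
\]
The signed measure with these moments is zero. By \eqref{density}, its restriction to $S$ has density $\pi^{-1}1_Z\int\gamma(v'+2a'\Re u_1)\,d\theta$. So this integral vanishes for a.e.\ $E\in S\cap Z$. Since $Y=(\omega'/\omega)I+B^{-1}A^{-1}A'B$, we get $\Lambda_{11}=\Lambda_{22}=2\pi iw$.

As $A$ is real and $B=(b,\bar b)$, we have $\Lambda_{21}=\overline{\Lambda_{12}}$. It thus remains to show that $\Lambda+\Lambda^*=0$. For a matrix function $R$, put $P_n=\cA_n^*R(\theta_n)\cA_n$ and $L_n=B\Lambda_nB^{-1}$. If $R$ is smooth, then
\[
P_n'=n(L_n^*P_n+P_nL_n)+\cA_n^*R'(\theta_n)\cA_n .
\]
Integrating by parts, we find that for every smooth scalar $\varphi$,
\begin{equation}\label{weak}
\int\varphi\,(L_n^*P_n+P_nL_n)\,d\theta\to0 .
\end{equation}
By H\"older's inequality, the left side is at most $C\|R\|_{L^q}$ for some large $q$, uniformly in $n$. So \eqref{weak} extends to all $R\in L^q$. Take $R=(BB^*)^{-1}$. Then $P_n=R$ by \eqref{conj}, and $L_n^*P_n+P_nL_n=(B^*)^{-1}(\Lambda_n^*+\Lambda_n)B^{-1}$. Hence $\Lambda+\Lambda^*=0$.
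\end{proof}

Call a cocycle $(\alpha,\cA)$ \emph{admissible of speed $w$} if:
\begin{itemize}
\item $\cA:\T^d\to GL(2,\C)$ is continuous and $\cA'\in L^p$;
\item \eqref{conj} holds with $D$ unitary and $B^{\pm1}\in\bigcap_{q<\infty}L^q$;
\item $\Lambda_n\to2\pi iw\,I$ in $L^r$.
\end{itemize}
We have shown that $\omega A$ is admissible of speed $w(c)$ for a.e.\ $E\in S\cap Z$. From now on only admissibility is used. The letter $N$ runs over the powers of $2$.

\subsection{Proof of the first part of Theorem \ref{main}}

\begin{lemma}\label{upper}
If $d=1$, the absolutely continuous part of $V$ has multiplicity $M\le2|w|$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. Let $\mathcal P_N$ be the space of $\C^2$-valued trigonometric polynomials whose frequencies lie within $\eps N$ of the interval between $0$ and $wN$. Its dimension is at most $2((|w|+2\eps)N+1)$. We claim that for every $g\in\cH$,
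\begin{equation}\label{close}
\max_{0\le n\le N}\dist(V^ng,\mathcal P_NB)\to0 .
\end{equation}
By density we may take $g=fB$, with $f$ a trigonometric polynomial. By \eqref{Vn}, $V^ng=e^{2\pi iwn\theta}F_nB$, where $F_n=e^{-2\pi iwn\theta}f(\theta_n)\cA_n$. The $F_n$ are bounded in every $L^q$, and
\[
|F_n'|\le C|\cA_n|\big(1+n|B||B^{-1}||\Lambda_n-2\pi iw|\big).
\]
So $\max_{n\le N}\|F_n'\|_1=o(N)$. The Jackson means of $F_n$ of degree at most $\eps N$ approximate $F_n$ in $L^1$ to within $C\|F_n'\|_1/(\eps N)=o(1)$. By interpolation the error is also $o(1)$ in $L^4$. Since $B\in L^4$, \eqref{close} follows.

Take finitely many, say $M'$, of the $h_i$. The $M'N$ orthonormal vectors $V^nh_i$, $0\le n<N$, lie within $o(1)$ of $\mathcal P_NB$. By Bessel's inequality, $M'N(1-o(1))\le\dim\mathcal P_N$. Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

If $w=0$, then $M=0$, so $V$ is purely singular. The first part of Theorem \ref{main} follows from Lemma \ref{duality}(1). \qed

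\subsection{Proof of the second part of Theorem \ref{main} and of Theorem \ref{multi}}

\begin{lemma}\label{lower}
If $w\ne0$, then $V$ is purely absolutely continuous and $M\ge2|w|$. If moreover $d\ge2$, then $M=\infty$.
\end{lemma}

Since $H_c(\theta)|_S$ is unitarily equivalent to two copies of multiplication by $E$ on $L^2(S\cap Z)$, Lemmas \ref{duality}(2), \ref{upper} and \ref{lower} complete the proof of both theorems. The rest of this section proves Lemma \ref{lower}. We fix $0<\eps<1/2$.

\subsubsection*{Complexifying the phase}
Choose $\phi\in C_c^\infty((-1,1),\C)$ with $\int\phi=1$ and $\int s\phi(s)\,ds=i$. For $F\in L^1(\T^d)$ and $y>0$, set
\[
F(\theta,y)=\int\phi(s)F(\theta+ys)\,ds,\qquad \Delta F(\theta,y)=\int(1+is)\phi(s)F(\theta+ys)\,ds .
\]
The kernel of $\Delta$ has mean zero. With $\bar\partial=\partial_{\theta^{(1)}}+i\partial_y$, we have
\begin{equation}\label{dbar}
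\bar\partial F=(\Delta F)',
\end{equation}
and this equals $\Delta(F')$ when $F'\in L^1$.

Let $\cA_n(\theta,y)=\cA(\theta_{n-1},y)\cdots\cA(\theta,y)$. Let $\Gamma=\{\zeta=(t,y):|t|<2y,\ 0<y<y_0\}$, where $y_0<1$ is chosen below. For $\zeta\in\Gamma$ define
\[
Q_n(\theta,\zeta)=B(\theta)^{-1}\cA_n(\theta)^{-1}\cA_n(\theta+t,y)B(\theta),\qquad X=Q_1-I .
\]
On functions of $\zeta$, $\bar\partial$ means $\partial_t+i\partial_y$. By \eqref{conj},
\begin{equation}\label{Qrec}
Q_{n+j}(\theta,\zeta)=D_n(\theta)^{-1}Q_j(\theta_n,\zeta)D_n(\theta)\,Q_n(\theta,\zeta).
\end{equation}
Put $W=C|B||B^{-1}|\mathcal M\cA'$ and $\Xi=|\bar\partial X|$. For $C$ large,
\begin{equation}\label{Xbound}
|X|\le yW,\qquad|\partial_tX|\le W,\qquad \Xi\le C|B||B^{-1}|\,|\Delta\cA'(\theta+t,y)| .
\end{equation}
By Section \ref{harm} and H\"older's inequality, both $W$ and
\[
\cS(\theta)=\Big(\iint_\Gamma\Xi(\theta,\zeta)^2\,\frac{dt\,dy}{y^2}\Big)^{1/2}
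\]
belong to $L^r$.

\begin{lemma}\label{contract}
Let $w>0$, and let $y_0$ be small. For a.e.\ $\theta$ there is $C(\theta)<\infty$ such that for all $\zeta\in\Gamma$ and $0\le j<n$,
\[
|Q_n(\theta,\zeta)|+|Q_{n-j-1}(\theta_{j+1},\zeta)|\,|Q_j(\theta,\zeta)|\le C(\theta)e^{-(2\pi w-2\eps)ny}.
\]
\end{lemma}

\begin{proof}
Choose $m$ with $3\|\Lambda_m-2\pi iw\|_1<\eps$. If $\cA$ is differentiable in the first coordinate at $\theta$, then $X=(t+iy)Y+o(y)$ as $y\to0$ in $\Gamma$. So for a.e.\ $\theta$, by \eqref{Qrec} and \eqref{Lambda},
\[
Q_m=I+(t+iy)m\Lambda_m+o(y).
\]
Put
\[
F(\theta)=\max\Big(-2\pi wm,\ \sup_{\zeta\in\Gamma}y^{-1}\ln|Q_m(\theta,\zeta)|\Big).
\]
This function is integrable, since $F\le\sum_{j<m}W(\theta_j)$. As $y_0\downarrow0$, it decreases to a limit that is at most $-2\pi wm+3m|\Lambda_m-2\pi iw|$. We may therefore fix $y_0$ with $\int F<-(2\pi w-\eps)m$.

Cut $[0,n)$ into consecutive blocks of length $m$ and use \eqref{Qrec}. A complete block starting at $im$ and not containing $j$ contributes a factor at most $e^{yF(\theta_{im})}$. In the at most two other blocks, each factor has norm at most $e^{yW(\theta_i)}$ for some $i<n$. For a.e.\ $\theta$ we have $\max_{i\le n}(|F|+W)(\theta_i)=o(n)$. Thus each of the two products in the statement is at most
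\[
\exp\Big(y\Big[\sum_{i<\lfloor n/m\rfloor}F(\theta_{im})+o(n)\Big]\Big),
\]
where $o(n)$ is independent of $j$ and $\zeta$. Now apply Birkhoff's theorem to the ergodic translation by $m\alpha$.
\end{proof}

\subsubsection*{A representation of the correlations}
Let $J_N=[N/2,2N]\cap\Z$. For a sequence $(x_n)_{n\in J_N}$ of vectors or matrices, put
\[
\|x\|_N=\max_n|x_n|+\Big(N^{r-1}\sum_n|x_{n+1}-x_n|^r\Big)^{1/r}.
\]

\begin{lemma}\label{rep}
Let $w\ne0$, and let $h=\mathbf eB$ with $\mathbf e$ a constant row vector. There are sets $\cK\subset\T^d$, of measure arbitrarily close to $1$, with the following property. For every bounded $g\in\cH$ supported in $\cK$, there are $C,\delta>0$ and numbers $\epsilon_N$ with $\sum_N\epsilon_N^2<\infty$ such that, for each $N$, each integer $|k|\le(|w|-\eps)N/2$ and each sign, one can find $g_n\in\cH$, $n\in J_N$, satisfying
\[
|\langle U^kg,V^{\pm n}h\rangle-\langle g_n,V^{\pm n}h\rangle|\le Ce^{-\delta N},\qquad
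\int\|(g_n(\theta))_n\|_N^2\,d\theta\le\epsilon_N^2 .
\]
\end{lemma}

\begin{proof}
The inverse cocycle $(-\alpha,\cA_{-1})$ has the same $B$, and its weighted shift is $V^{-1}$. Its averages \eqref{Lambda} are $-(D_n\Lambda_nD_n^{-1})(\theta_{-n})$, so it is admissible of speed $-w$. Reflecting the first coordinate also reverses the speed, and replaces $U$ by $U^{-1}$. It therefore suffices to treat $w>0$ and the sign $+$; for the two signs we intersect the resulting sets $\cK$.

\emph{Step 1: good sets.} Choose $\cG$ of measure close to $1$ on which the functions
\[
|B^{\pm1}|,\qquad C(\theta),\qquad \sup_n\frac1n\sum_{j<n}(W^r+\cS^r)(\theta_j)
\]
are bounded. By the Lebesgue density theorem and Egorov's theorem, there are $\cK\subset\cG$, also of measure close to $1$, and $0<y_1<y_0$, such that
\[
|\{t:|t|<y,\ \theta+t\in\cG\}|\ge y\qquad(\theta\in\cK,\ y\le y_1).
\]
Put $\ell(\theta,y)=|\{t:|t|<2y,\ \theta-t\in\cG\}|$. If an integrable function $F$ vanishes wherever $\ell(\cdot,y)<y$, then
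\begin{equation}\label{transport}
\int_{\T^d}F\,d\theta=\int_\cG\int_{|t|<2y}\frac{F(\theta+t)}{\ell(\theta+t,y)}\,dt\,d\theta .
\end{equation}
The column vector $\xi=Bg^*$ is bounded and supported in $\cK$. Let $\eta=\Delta\xi$. For $y\le y_1$, the functions $\xi(\cdot,y)$, $\eta(\cdot,y)$ and $\eta'(\cdot,y)$ vanish wherever $\ell<y$.

\emph{Step 2: Stokes' formula.} Set
\[
\tilde\cA_n(\theta,y)=e^{-2\pi ik(\theta^{(1)}+iy)}\cA_n(\theta,y),\qquad
\tilde Q_n=e^{-2\pi ik(\theta^{(1)}+t+iy)}Q_n .
\]
The scalar factors are annihilated by $\bar\partial$. Let $\mathcal I(y)=\int\mathbf e\tilde\cA_n(\theta,y)\xi(\theta,y)\,d\theta$. By \eqref{Vn}, $\mathcal I(0+)=\langle U^kg,V^nh\rangle$. By \eqref{dbar},
\[
i\frac{d\mathcal I}{dy}=\int\mathbf e\,\bar\partial(\tilde\cA_n\xi)\,d\theta=\int\mathbf e\big((\bar\partial\tilde\cA_n)\xi+\tilde\cA_n\eta'\big)\,d\theta .
\]
For $y<1/N$ we integrate by parts, replacing $\tilde\cA_n\eta'$ by $-\tilde\cA_n'\eta$. We then apply \eqref{transport}, together with the identity
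\[
\mathbf e\tilde\cA_n(\theta+t,y)=(V^nh)(\theta)\,\tilde Q_n(\theta,\zeta)B(\theta)^{-1}
\]
and its derivatives in $t$ and $y$. Integrating over $0<y<y_1$ gives
\[
\langle U^kg,V^nh\rangle=\mathcal I(y_1)+\langle g_n,V^nh\rangle,
\]
where
\begin{multline}\label{gn}
g_n(\theta)^*=i1_\cG(\theta)\iint_{\Gamma\cap\{y<y_1\}}\Big[(\bar\partial\tilde Q_n)B^{-1}\xi+1_{y\ge1/N}\,\tilde Q_nB^{-1}\eta'\\
-1_{y<1/N}\,(\partial_t\tilde Q_n)B^{-1}\eta\Big]\frac{dt\,dy}{\ell}.
\end{multline}
Here $B=B(\theta)$, while $\xi,\eta,\eta',\ell$ are evaluated at $(\theta+t,y)$. Absolute convergence follows from the bounds below.

\emph{Step 3: estimates.} Let $\theta\in\cG$ and $\tau=Ny$. For $n\in J_N$ and $|k|\le(w-\eps)N/2$,
\[
e^{2\pi ky}e^{-(2\pi w-2\eps)ny}\le e^{-\eps\tau}.
\]
So Lemma \ref{contract} gives $|\tilde Q_n|\le Ce^{-\eps\tau}$. Applying \eqref{transport} once more, we get $|\mathcal I(y_1)|\le Ce^{-\eps y_1N}$, which is the required error bound.

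Let $X_n=D_n^{-1}X(\theta_n,\zeta)D_n$, and let $\partial$ be $\partial_t$ or $\bar\partial$. By \eqref{Qrec},
\[
Q_{n+1}-Q_n=X_nQ_n,\qquad\partial Q_{n+1}-\partial Q_n=X_n\partial Q_n+(\partial X_n)Q_n,
\]
\[
|\partial Q_n|\le\sum_{j<n}|Q_{n-j-1}(\theta_{j+1},\zeta)|\,|\partial X(\theta_j,\zeta)|\,|Q_j(\theta,\zeta)| .
\]
Put $\Xi^{[N]}=\big(\frac1N\sum_{j<2N}\Xi(\theta_j,\zeta)^r\big)^{1/r}$. From \eqref{Xbound}, Lemma \ref{contract} and the definition of $\cG$, we obtain
\[
\|\tilde Q\|_N+\frac1N\|\partial_t\tilde Q\|_N\le C(1+\tau)e^{-\eps\tau},\qquad
\|\bar\partial\tilde Q\|_N\le CN(1+\tau)e^{-\eps\tau}\,\Xi^{[N]} .
\]
Insert this in \eqref{gn}, using $\ell\ge y$ and the boundedness of $\xi$. This gives
\[
\|(g_n(\theta))_n\|_N\le C\iint_\Gamma\min(\tau,\tau^{-1})\big(\Xi^{[N]}+y|\eta'|+|\eta|\big)\frac{dt\,dy}{y^2}.
\]
By H\"older's inequality, with $\Xi^2\cS^{r-2}$ read as $0$ where $\cS=0$,
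\[
(\Xi^{[N]})^2\le\Big(\frac1N\sum_{j<2N}(\Xi^2\cS^{r-2})(\theta_j,\zeta)\Big)\Big(\frac1N\sum_{j<2N}\cS(\theta_j)^r\Big)^{2/r-1}.
\]
The last factor is bounded on $\cG$. Also $\iint_\Gamma\min(\tau,\tau^{-1})\,y^{-2}\,dt\,dy\le8$. The Cauchy--Schwarz inequality and the invariance of $d\theta$ now give $\int\|(g_n)_n\|_N^2\,d\theta\le\epsilon_N^2$, where
\[
\epsilon_N^2=C\int_{\T^d}\iint_\Gamma\min\Big(Ny,\frac1{Ny}\Big)\big(\Xi^2\cS^{r-2}+y^2|\eta'|^2+|\eta|^2\big)\frac{dt\,dy}{y^2}\,d\theta .
\]
This number does not depend on $k$. Since $\sum_N\min(Ny,1/(Ny))\le4$,
\[
\sum_N\epsilon_N^2\le C\int\cS^r\,d\theta+C\int_0^1\big(y^2\|\eta'(\cdot,y)\|_2^2+\|\eta(\cdot,y)\|_2^2\big)\frac{dy}y .
\]
By Plancherel's theorem the last integral is at most $C\|\xi\|_2^2$, because the kernel of $\Delta$ has mean zero. So the sum is finite.
\end{proof}

\subsubsection*{From correlations to spectral measures}
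Keep $g,h$ as in Lemma \ref{rep}. Let $\sigma$ be the spectral measure of $h$, and define $\sigma_k$ by $\int e^{2\pi in\lambda}\,d\sigma_k(\lambda)=\langle U^kg,V^nh\rangle$. Then $\sigma_k\ll\sigma$. Put $\Omega_T=\{\mathcal M\sigma>T\}$.

Choose a smooth even function $\chi_0$, equal to $1$ on $[-1,1]$ and supported in $[-1-\eps,1+\eps]$. Let $K_N$ be the trigonometric polynomial with coefficients $\chi_0(n/N)$. The $K_N$ are bounded in $L^1$. For bounded $\Phi$, $K_N*\Phi\to\Phi$ at every Lebesgue point.

\begin{lemma}\label{test}
There are numbers $\delta(N_0)$, tending to $0$ as $N_0\to\infty$, with the following property. If $|\Phi|\le1$ and $\Phi$ is constant on $\Omega_T$, then for all dyadic $N_1>N_0$ and all $|k|\le(|w|-\eps)N_0$,
\[
\Big|\int(K_{N_1}-K_{N_0})*\Phi\,d\sigma_k\Big|\le\delta(N_0)\big(1+\sqrt T\,\|\Phi\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $\chi(t)=\chi_0(t)-\chi_0(2t)$. The integral is the sum, over $N_0<N\le N_1$ and both signs, of
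\begin{equation}\label{block}
\sum_{n\in J_N}\chi(n/N)\hat\Phi(\pm n)\langle U^kg,V^{\pm n}h\rangle .
\end{equation}
Lemma \ref{rep} applies to each such $N$. We treat the sign $+$; the other is identical.

Choose $\psi\in C_c^\infty(-1,1)$ with mean zero and with $\hat\psi\ne0$ on $1/2\le|t|\le2$. Let $\Phi_N=\psi_{1/N}*\Phi$. By Plancherel's theorem, $\sum_N\|\Phi_N\|_2^2\le C\|\Phi\|_2^2$. Put $b_n=\overline{(\chi/\hat\psi)(n/N)}\,g_n$ for $n\in J_N$, and $b_n=0$ otherwise. Let $\hat b(t)=\sum b_ne^{2\pi int}$. Up to an error $CNe^{-\delta N}$, \eqref{block} equals
\[
\sum_n\hat\Phi_N(n)\langle b_n,V^nh\rangle=\int_{-1/2}^{1/2}\Big\langle\hat b(t),\sum_n\hat\Phi_N(n)e^{2\pi int}V^nh\Big\rangle dt .
\]
The second vector has squared norm $\int|\Phi_N(\lambda+t)|^2\,d\sigma(\lambda)$. Fix $1<s<3-2/r$, which is possible because $r>1$, and let $\kappa_N(t)=N(1+N|t|)^{-s}$. By Cauchy--Schwarz, the last display is bounded in modulus by
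\begin{equation}\label{two}
\Big(\int\frac{\|\hat b(t)\|^2}{\kappa_N(t)}\,dt\Big)^{1/2}\Big(\int|\Phi_N|^2\,(\kappa_N*\sigma)\,d\lambda\Big)^{1/2}.
\end{equation}

For the first factor, fix $\theta$ and apply the Hausdorff--Young inequality to $b_n(\theta)$ and to $b_{n+1}(\theta)-b_n(\theta)$. With $r'=r/(r-1)$, this gives
\[
\big\|(1+N|t|)\,\hat b(t)(\theta)\big\|_{L^{r'}(dt)}\le CN^{1/r}\|(g_n(\theta))_n\|_N .
\]
Now use H\"older's inequality with exponents $r'/2$ and $r/(2-r)$. Since $(2-s)r/(2-r)>1$, we get
\[
\int\frac{|\hat b(t)(\theta)|^2}{\kappa_N(t)}\,dt\le CN^{-1}N^{2/r}N^{-(2-r)/r}\|(g_n(\theta))_n\|_N^2=C\|(g_n(\theta))_n\|_N^2 .
\]
So the first factor in \eqref{two} is at most $C\epsilon_N$.

For the second factor, note that $\Phi_N(\lambda)\ne0$ only if some $\lambda_0\notin\Omega_T$ lies within $1/N$ of $\lambda$. The kernel $\kappa_N$ is even and decreasing in $|t|$, and its integral is bounded because $s>1$. At such $\lambda$ we therefore have
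\[
\kappa_N*\sigma(\lambda)\le C\kappa_N*\sigma(\lambda_0)\le C\mathcal M\sigma(\lambda_0)\le CT .
\]
Thus \eqref{two} is at most $C\epsilon_N\sqrt T\|\Phi_N\|_2$. Sum over $N>N_0$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
\emph{Absolute continuity.} Apply Lemma \ref{test} with $k=0$ and $\Phi=1_{\Omega_T}$, for which $T\|\Phi\|_2^2\le C$. The open set $\Omega_T$ carries the singular part of $\sigma$. So $K_{N_1}*\Phi\to\Phi$ boundedly $\sigma$-a.e., and
\[
\Big|\sigma_0(\Omega_T)-\int K_{N_0}*\Phi\,d\sigma_0\Big|\le C\delta(N_0).
\]
Let $T\to\infty$. Then $|\Omega_T|\to0$, so the integral tends to $0$ and $\sigma_0(\Omega_T)\to\langle g,P_{\rm sing}h\rangle$, where $P_{\rm sing}$ is the projection onto the singular subspace of $V$. Letting $N_0\to\infty$ gives $\langle g,P_{\rm sing}h\rangle=0$. The available $g$ are dense, so $P_{\rm sing}(\mathbf eB)=0$. The vectors $U_l\mathbf eB$ span a dense subspace. By \eqref{comm}, $V$ is purely absolutely continuous.

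\emph{Multiplicity.} For any $g,h\in\cH$ we can now write $d\sigma_k=\varrho_k\,d\lambda$. We claim that
\begin{equation}\label{L1}
\max_{|k|\le(|w|-\eps)N}\|\varrho_k-K_N*\varrho_k\|_1\to0 .
\end{equation}
Let $\varrho^g,\varrho^h$ be the spectral densities of $g$ and $h$. By \eqref{comm}, the spectral density of $U^kg$ is a translate of $\varrho^g$. Hence
\begin{equation}\label{dom}
|\varrho_k(\lambda)|^2\le\varrho^h(\lambda)\,\varrho^g(\lambda-k\alpha^{(1)}).
\end{equation}
So the functions $\varrho_k$ and $K_N*\varrho_k$ form a uniformly integrable family.

First let $g,h$ be as in Lemma \ref{rep}. Apply Lemma \ref{test} to all $\Phi$ that vanish on $\Omega_T$, and let $N_1\to\infty$. This proves \eqref{L1} with the norm of $L^1(\T\setminus\Omega_T)$, for each $T$. Uniform integrability then gives \eqref{L1} itself. Since $\|\varrho_k\|_1\le\|g\|\|h\|$, it extends to all $g$. Replacing $(g,h)$ by $(U_lg,U_lh)$ only translates $\varrho_k$. So \eqref{L1} holds for $h=U_l\mathbf eB$ and all $g$, and hence for all $h$ and $g$.

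Now take $h=h_i$, so that $\varrho^h=1$. By \eqref{dom}, the squares $|\varrho_k-K_N*\varrho_k|^2$ are uniformly integrable, so \eqref{L1} holds in $L^2$. By Parseval's identity,
\[
\max_{|k|\le(|w|-\eps)N}\ \sum_{|n|>(1+\eps)N}|\langle U^kg,V^nh_i\rangle|^2\to0 .
\]
Suppose $M<\infty$. Then all these vectors $U^kg$ lie within $o(1)$ of the span of $\{V^nh_i:|n|\le(1+\eps)N\}$. This span has dimension at most $M(2(1+\eps)N+1)$.

Let $g$ run through $m$ vectors whose images under all the $U^k$ together form an orthonormal system. We can take $m=2$, using constants. If $d\ge2$ we can take any $m$, using characters in the other coordinates. Bessel's inequality gives $m(|w|-\eps)\le M(1+\eps)$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\section{Pure point spectrum. Proof of Theorem \ref{pp}}\label{ppsec}

Let $E$ be an energy at which $A$ is measurably conjugate to the rotation by $2\pi\rho(E)$. Suppose that
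\begin{equation}\label{section}
A(\theta)y(\theta)=\vartheta(\theta)y(\theta+\alpha),
\end{equation}
with $y$ measurable and not a.e.\ zero, and with $|\vartheta|=1$. In a frame that diagonalizes $A$, the components of $y$ satisfy $e^{\pm2\pi i\rho}z_\pm(\theta)=\vartheta(\theta)z_\pm(\theta+\alpha)$. Their moduli are constant by ergodicity, and one of them is nonzero. So $\vartheta$ is cohomologous to one of the constants $e^{\pm2\pi i\rho(E)}$.

Suppose that $\omega$ is cohomologous to $e^{2\pi ix_0}$. By \eqref{density}, $d\mathcal N|_S$ is equivalent to Lebesgue measure on $S\cap Z$. So for a.e.\ $E\in S\cap Z$ the above applies to $y=b$ and $\vartheta=\nu$. It shows that $V$ is pure point, with eigenvalues $e^{2\pi i(x_0\pm\rho(E)+n\alpha)}$. The measures \eqref{joint} are then carried by
\[
\{(E,x):\ E\in\operatorname{supp}d\mathcal N,\ \ x+x_0\pm\rho(E)\in\Z\alpha+\Z\}.
\]
The function $\rho$ is at most two-to-one on $\operatorname{supp}d\mathcal N$, so every $x$-section of this set is countable. Hence $\tilde H_c(x)|_S$ is pure point for a.e.\ $x$.

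Suppose instead that $\omega$ is not cohomologous to a constant. If $\tilde H_c(x)f=Ef$ with $f\ne0$, then
\[
y(\theta)=\big(f(\theta),\ e^{-2\pi ix}\overline{c(\theta-\alpha)}f(\theta-\alpha)\big)^T
\]
satisfies \eqref{section} with $\vartheta=e^{2\pi ix}\omega$. So every eigenvalue in $S$ lies in a fixed $d\mathcal N$-null Borel set, one that contains the non-reducible energies. By \eqref{moments}, $\int\mu_x^{ll}\,dx=d\mathcal N$. So for a.e.\ $x$ this set has zero spectral projection, and $\tilde H_c(x)|_S$ has no eigenvalues. It is purely singular by Theorem \ref{main}. \qed

\section{Singular continuous spectrum. Proof of Theorem \ref{examples}}\label{scsec}

\subsection{Proof of the first part}
For real $f\in L^1(\T)$, put $c=e^{2\pi i(w\theta+f)}$ and $T_fg=c\cdot g(\cdot+\alpha)$ on $L^2(\T)$. Then $\tilde H_c(x)=e^{2\pi ix}T_f+e^{-2\pi ix}T_f^*$. So it suffices to find $f\in W^{1,1}$ for which $T_f$ is purely singular continuous.

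Let $\sigma_f$ be the spectral measure of the function $1$. Its moments are $\int c_n\,d\theta$. The spectral measures of the other characters are translates of $\sigma_f$, so it is enough to study $\sigma_f$. The absolutely continuous subspace of $T_f$ is invariant under multiplication by characters and under $T_f^{\pm1}$. By ergodicity it is $0$ or all of $L^2$ \cite{he}. Thus $\sigma_f$ is singular as soon as its moments do not tend to zero. Below, $f_n$ denotes a Birkhoff sum.

If $f\in W^{1,1}$, then $\int c_n(wn+f_n')\,d\theta=0$. So $|\int c_n|\le\|f_n'\|_1/n\to0$, and $\sigma_f$ has no atoms. This observation is from \cite{ilr}.

Next let $s(\theta)=\{\theta\}-1/2$ and $f=\delta s(w\theta)$. Cocycles with jumps of this kind were studied in \cite{ilm}; we need only a short computation. Let $s_q$ be the Birkhoff sum of $s$ over the rotation by $\alpha'=w\alpha$. Take continued fraction denominators $q$ of $\alpha'$ with $q\|q\alpha'\|<1/2$, where $\|\cdot\|$ is the distance to $\Z$. There are infinitely many of them. By the Denjoy--Koksma inequality, $|s_q|\le2$. Moreover,
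\[
\Big|\int e^{2\pi iq\theta}s_q\,d\theta\Big|=\frac1{2\pi q}\,\frac{\sin(\pi q\|q\alpha'\|)}{\sin(\pi\|q\alpha'\|)}\ge\frac1{\pi^2}.
\]
Therefore
\[
\Big|\int c_q\,d\theta\Big|=\Big|\int e^{2\pi i(q\theta+\delta s_q)}\,d\theta\Big|\ge\frac{2\delta}\pi-8\pi^2\delta^2 ,
\]
and $\sigma_f$ is singular for small $\delta>0$. This remains true after adding a real trigonometric polynomial to $f$, since such a polynomial is a coboundary plus a constant.

Let $\mathcal O_j$ be the set of real $f\in L^1$ for which some $\varphi\in C(\T,[0,1])$ satisfies $\int\varphi\,d\lambda<1/j$ and $\int\varphi\,d\sigma_f>1-1/j$. Each $\mathcal O_j$ is open in $L^1$, and $\sigma_f$ is singular exactly when $f\in\bigcap_j\mathcal O_j$. For a real trigonometric polynomial $P$, all sufficiently fine mollifications of $P+\delta s(w\theta)$ lie in $\mathcal O_j$, and they are within $C\delta$ of $P$ in $W^{1,1}$. So $\mathcal O_j\cap W^{1,1}$ is open and dense in the real space $W^{1,1}$. Baire's theorem gives the required $f$. \qed

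\subsection{Proof of the second part}
Choose $h<h'<h''<\beta(\alpha)$ and a rapidly increasing sequence of integers $k_j$ with $\|k_j\alpha\|\le e^{-h''k_j}$. Put $c=e^{2\pi if}$, where
\[
f(\theta)=\sum_je^{-h'k_j}\sin2\pi k_j(\theta+\alpha/2).
\]
Then $c$ is analytic and nonzero on the required strip, and $w(c)=0$.

Let $n_j=k_j\lfloor e^{h'k_j}/k_j\rfloor$. Then $\|n_j\alpha\|\to0$ and $n_j\|k_j\alpha\|\to0$. In the Birkhoff sum $f_{n_j}$, the $j$th term of the series contributes $\sin2\pi k_j(\theta+\alpha/2)+o(1)$. The earlier terms form a smooth coboundary and contribute at most $C(k_1,\dots,k_{j-1})\|n_j\alpha\|$. The later terms contribute at most $2n_je^{-h'k_{j+1}}$. Both bounds tend to zero if the $k_j$ grow fast enough. Hence
\[
\Big|\int c_{n_j}\,d\theta\Big|\to\Big|\int e^{2\pi i\sin2\pi\theta}\,d\theta\Big|<1 .
\]
If $c$ were cohomologous to a constant, this limit would be $1$, because $\|n_j\alpha\|\to0$. Now apply Theorem \ref{pp} with $S=\R$. \qed

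\end{document}
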